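\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\xb}{\bar\xi}

\begin{document}
\title{Bounds on the Uncertainties of $B_c$ Hadronic Production
from an Analytic Solution at Leading Power in $m_c/m_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete $\alpha_s^4$ hadronic production of the $S$-wave $B_c$
states is solved analytically at leading power in $m_c/m_b$, for
arbitrary transverse momentum. The cross section is that of open
$b\bar b$ production, multiplied by the fragmentation probability and by
a color factor $K$ which we obtain in closed form. For gluon-gluon fusion
we prove $1+D/8\le K\le 1+261D/1120$, where $D$ is an elementary function
of $p_T$ alone. At this accuracy the ratio of $B_c$ to $\bar b$ production
is therefore fixed to within $\pm11\%$ for all non-negative gluon
distributions, hard scales, rapidities and collider energies. At order
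$\alpha_s^5$ we derive the term enhanced by $\ln(m_b/m_c)$ and the
light-flavor term which sets the scale of the two remaining couplings.
The power corrections and the other $\alpha_s^5$ terms are not calculated.
\end{abstract}

\maketitle

\section{Introduction}

The $B_c$ meson and its excitations are now studied in detail at the LHC,
and its production fraction has been measured as a function of transverse
momentum, pseudorapidity and collision energy \cite{lhcb}. The theory of
the production has advanced more slowly. It rests on the 36 diagrams of
$gg\to B_c+b+\bar c$ at order $\alpha_s^4$ \cite{complete}, the `complete
approach', integrated numerically with the generator BCVEGPY
\cite{bcvegpy}.

Chang and Wu \cite{cw} surveyed the uncertainties of this approach by
changing one input at a time. The parton distribution functions (PDFs)
changed the cross section by $10\%$--$20\%$ and the energy scale by about
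one third, and the dependence on the quark masses was strong. The most
recent study \cite{li} is still of leading order (LO). It finds
variations of $^{+38}_{-31}\%$ from the scale, up to $24\%$ from the PDFs,
$^{+33}_{-23}\%$ from $m_b$ and $^{+65}_{-35}\%$ from $m_c$. Such scans
sample the uncertainties but do not bound them, and they do not tell which
scale belongs to each coupling. We know of no next-to-leading order (NLO)
calculation in the complete approach.

More is known in the `fragmentation approach'. The fragmentation functions
are available at LO \cite{bcy}, in the heavy-quark limit \cite{hqet} and
at NLO \cite{nloff}. That approach requires $p_T\gg m_{B_c}$ \cite{cco},
however, whereas most mesons have $p_T\lesssim m_{B_c}$.

Here we expand the complete approach in $r=m_c/m_b$ and make no expansion
in $m_{B_c}/p_T$. The closest earlier work is Ref.~\cite{hqet}, whose
leading term, integrated over the momentum fraction, is the large-$p_T$
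limit of our result. Our tool is the known current for a soft quark pair
\cite{soft,cc}. That neighboring color sources can change the rate of bound
state formation was pointed out, for associated quarkonium production, in
Ref.~\cite{nqs}. To our knowledge the closed form at all $p_T$,
Eq.~(\ref{Kgg}), the bound (\ref{bound}) and the $\alpha_s^5$ terms of
Sec.~II~D are new. They are results at leading power in $r$, and they
supplement the numerical calculation with exact masses.

In Section II we derive the cross section and treat each source of
uncertainty, including quark-antiquark annihilation. In Section III we
consider kinematic cuts and different colliders, and compare with
published numbers. Section IV is a summary.

\section{The Uncertainties at Leading Power}

We use the color-singlet model of Ref.~\cite{cw}. The meson has mass
$M=m_b+m_c$, spin $J=0,1$ and four-velocity $v$, which its constituents
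share. Label the incoming partons by $1,2$, the $b$ quark by $3$ and the
$\bar b$ by $4$, with $p_4=m_bv$. For the process $1+2\to b\bar b$ define
\begin{equation}
\tau=\frac{M^2}{M^2+p_T^2},\quad \xi=1-\xb=\frac{2p_1\cdot p_4}{\hat s},
\quad w=\xi\xb\le\frac14,\quad \kappa=\frac{2m_b^2}{\hat s}=2w\tau ,
\end{equation}
where $p_T$ is the transverse momentum of the meson. In the meson rest
frame the three-velocities of the other partons obey
\begin{equation}
|\bm\beta_{1,2}|=1,\quad \bm\beta_1\cdot\bm\beta_2=1-2\tau,\quad
\bm\beta_3=\frac{\xi\bm\beta_1+\xb\bm\beta_2}{1-\kappa},\quad
\beta\equiv|\bm\beta_3|=\frac{\sqrt{1-2\kappa}}{1-\kappa}.
\label{kin}
\end{equation}
We shall show that for $r\to0$, at fixed $v$, $m_b$ and collider energy,
the $\alpha_s^4$ cross section is
\begin{align}
\frac{d\sigma_J}{d^3v}&=\frac{2J+1}{4}\,P_0\sum_{a,b}\int dx_1dx_2\,
f_a(x_1,\mu_F)f_b(x_2,\mu_F)\,K_{ab}(\tau,\xi)\,
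\frac{d\hat\sigma_{ab\to b\bar b}}{d^3v},\label{main}\\
P_0&=\frac{64\,\alpha_s^2\,|R(0)|^2}{405\pi\,m_c^3},\label{P0}
\end{align}
with relative corrections of order $r\ln^2r$. Here $f_a$ are the PDFs and
$R(0)$ is the radial wave function at the origin.

\subsection{The Dependence on the Wave Function and the Quark Masses}

The $c$ quark has momentum $k=m_cv$ and is soft. Let $q$ be the momentum
of the $\bar c$ and $l=k+q$. When $q$ is soft too, the leading amplitude
is, up to a phase \cite{soft,cc},
\begin{equation}
g_s^2\,\frac{\bar u_c(k)\gamma_\mu t^av_c(q)}{l^2}
\sum_{i=1}^4T_i^a\frac{p_i^\mu}{p_i\cdot l}\,|{\cal M}_0\rangle .
\label{soft}
\end{equation}
Here ${\cal M}_0$ is the Born amplitude for $b\bar b$ production and $T_i$
are the color charges, with $\sum_iT_i|{\cal M}_0\rangle=0$. The formula
describes eikonal emission of one virtual gluon with $l^2\ll p_i\cdot l$,
so it holds equally for a massive soft pair.

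By color conservation we may replace $p_i^\mu/p_i\cdot l$ by
$j_i^\mu=p_i^\mu/p_i\cdot l-v^\mu/v\cdot l$. Then $j_4=0$ and
$j_i\cdot l=0$. The singlet projection contracts the color of the $c$ with
that of the $\bar b$. This turns $t^a$ into $-T_4^a/\sqrt3$, and the
$\bar c$ inherits the color index of leg 4. Eq.~(\ref{soft}) becomes
\begin{equation}
\frac{g_s^2C_F}{\sqrt3\,l^2}\sum_{i=1}^3
\bar u_c\gamma_\mu v_c\,j_i^\mu\,O_i|{\cal M}_0\rangle,\qquad
O_i=-\frac{T_4\cdot T_i}{C_F},\qquad \sum_{i=1}^3O_i=1 ,
\end{equation}
with $C_F=4/3$.

In the meson rest frame put $\bm u=\bm l/l^0$, which fills the unit ball.
Then
\begin{equation}
l^2=2m_cl^0=\frac{4m_c^2}{1-u^2},\qquad
\frac{d^3q}{2q^0}=\frac{4m_c^2\,d^3u}{(1-u^2)^3},\qquad
j_i=\frac{(\bm\beta_i\cdot\bm u,\ \bm\beta_i)}
{l^0(1-\bm\beta_i\cdot\bm u)} .
\label{uvar}
\end{equation}
The charm spin sum of the product of two currents is
$-8m_c^2j_i^0j_j^0-2l^2j_i\cdot j_j$. Dividing by $l^4$ and integrating
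over $d^3q/2q^0$ gives $16\pi F_{ij}/(15m_c^2)$, where
\begin{equation}
F_{ij}=\frac{15}{32\pi}\int_{u<1}d^3u\,
\frac{\bm\beta_i\cdot\bm\beta_j-(2-u^2)(\bm\beta_i\cdot\bm u)
(\bm\beta_j\cdot\bm u)}
{(1-\bm\beta_i\cdot\bm u)(1-\bm\beta_j\cdot\bm u)} .
\label{F}
\end{equation}
Since it comes from a squared amplitude, $F_{ij}$ is a positive
semidefinite scalar product of $j_i$ and $j_j$. We denote its norm by
$\|\cdot\|$.

Binding replaces the phase space of the $c$ quark by
$|R(0)|^2/(8\pi m_c)$. Multiplying this by $g_s^4C_F^2/3$, $(2\pi)^{-3}$
and $16\pi/(15m_c^2)$ gives $P_0$, and what remains is
\begin{equation}
K=\sum_{i,j=1}^3\langle O_iO_j\rangle F_{ij},
\label{K}
\end{equation}
with the average taken in the normalized Born color state. In both
channels that state is independent of the spins and
$\langle O_iO_j\rangle$ is real and symmetric, as shown below. The part of
the charm trace which depends on the $c$ spin is antisymmetric in the two
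currents and drops out. The $c$ is thus unpolarized and uncorrelated with
the $\bar b$, which gives the weights $(2J+1)/4$.

The remainder in Eq.~(\ref{main}) follows from power counting in
$E=v\cdot q$. For $E\ll m_b$, the subleading amplitudes and the recoil are
of relative order $E/m_b$. By Eqs.~(\ref{uvar}) and (\ref{F}), the
normalized leading distribution falls like $dE\,(m_c/E^2)\ln(E/m_c)$.
These corrections therefore integrate to $O(r\ln^2r)$. For $E\sim m_b$
only the $c$ is soft. A single soft quark enhances an amplitude only by
$m_c^{-1/2}$ \cite{cc}, so this region contributes $m_c^{-1}$, against
$m_c^{-2}$ from the soft pair. It is of relative order $r$, times a
logarithm from a $\bar c$ collinear to a beam. This establishes
Eq.~(\ref{main}).

Thus $m_c$ and $R(0)$ enter only through the constant $P_0$, and they
cancel from all normalized distributions and all ratios between colliders.
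At fixed $v$ the mass $m_b$ enters only through $b\bar b$ production.

\subsection{The Color Factor for Gluon-Gluon Fusion}

We first evaluate $F_{ij}$. With $L(\nu)={\rm artanh}\,\nu$, integration
in cylindrical coordinates gives
\begin{align}
G_0(\nu)&\equiv\frac1\pi\int\frac{d^3u}{(1-\bm\nu\cdot\bm u)^2}
=\frac{4(L-\nu)}{\nu^3},\nonumber\\
G_1(\nu)&\equiv\frac1\pi\int\frac{d^3u\,(1-u^2)}{(1-\bm\nu\cdot\bm u)^2}
=\frac{4/3-(1-\nu^2)G_0}{\nu^2},\\
U(\nu)&\equiv\frac1\pi\int\frac{d^3u\,(2-u^2)}{1-\bm\nu\cdot\bm u}
=\frac83-\frac{1-\nu^2}{4}\,(2G_0+G_1).\nonumber
\end{align}
Partial fractions and one Feynman parameter turn Eq.~(\ref{F}) into
\begin{align}
F_{ij}&=\tfrac{15}{32}\left[U(|\bm\beta_i|)+U(|\bm\beta_j|)-U(0)
-W_{ij}\right],\nonumber\\
W_{ij}&=\int_0^1dt\,\left[(1-\bm\beta_i\cdot\bm\beta_j)G_0(\nu)
+G_1(\nu)\right],\qquad \bm\nu=t\bm\beta_i+(1-t)\bm\beta_j .
\end{align}
Since $U(0)=28/15$, we have $F_{11}=F_{22}=1$ and
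\begin{equation}
e\equiv1-F_{33}=\tfrac{15}{32}(1-\beta^2)
\left[G_0(\beta)+\tfrac32G_1(\beta)\right]\ge0 .
\label{e}
\end{equation}

For $i\ne j$, the vector $\bm\nu$ moves on a chord of the unit ball. Let
the chord have half length $\lambda$, let $\rho^2=1-\lambda^2$, and write
$\nu^2=\rho^2+s^2$. Differentiation verifies that
\begin{equation}
\int G_0\,ds=4\Phi,\quad
\int G_1\,ds=\frac{4(sG_2-2\lambda^2\Phi)}{3\rho^2},\quad
\Phi=\frac1{\rho^2}\left[\frac{sL(\nu)}{\nu}
-\lambda\,{\rm artanh}\frac s\lambda\right],
\end{equation}
where $G_2=1-(1-\nu^2)G_0/4$. At $s=\pm\lambda$ the limit is
$\Phi=\mp\lambda\ln\lambda/\rho^2$.

We express the results through $d_{ij}=\|j_i-j_j\|^2$. For the pair
$(1,2)$, $\lambda^2=\tau$ and $s$ covers the whole chord. Hence
$d_{12}=\frac{15}{16}(W_{12}-\frac43)=D(\tau)$, with
\begin{equation}
D(\tau)=\frac{5\tau}{4}\left[\frac1{1-\tau}
+\frac{(3\tau-2)\ln\tau}{(1-\tau)^2}\right]
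=\tau\sum_{n\ge0}D_n(1-\tau)^n,\quad
D_n=\frac{5(2n+5)}{4(n+1)(n+2)} .
\label{D}
\end{equation}
The $D_n$ are positive and decreasing. So $D$ increases from $D(0)=0$ to
$D(1)=25/8$, and $D\ge25\tau/8$.

For the pair $(1,3)$, Eq.~(\ref{kin}) gives
$\lambda^2=\tau\xb^2/(1-\tau+\tau\xb^2)$, and $s$ runs from
$-\lambda(1-2\tau\xi)/(1-\kappa)$ to $\lambda$. We obtain
\begin{align}
d_{13}&=\tfrac{15}{32}\left[2W_{13}-\tfrac83
-(1-\beta^2)G_1(\beta)\right],\nonumber\\
W_{13}&=4Y+\frac{2\left[(1-\kappa)(1-2Y)+(1-2\tau\xi)G_2(\beta)\right]}
{3(1-\tau)},\label{d13}\\
Y&=\frac{\tau\xb^2}{1-\tau}\left[\ln\frac\xi\xb
+(1-2\tau\xi)\Lambda\right],\qquad
\Lambda=\frac{L(\beta)}{\sqrt{1-2\kappa}} .\nonumber
\end{align}
Exchanging $\xi$ and $\xb$ gives $d_{23}$. The singularities at $\tau=1$
are removable.

We turn to the color algebra. The amplitude for $gg\to b\bar b$ is one
spin amplitude times the color vector \cite{zhu}
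\begin{equation}
|C\rangle=\xi|12\rangle+\xb|21\rangle,\qquad
|12\rangle=t^{a_1}t^{a_2},\quad|21\rangle=t^{a_2}t^{a_1}.
\end{equation}
With $|\delta\rangle=\delta^{a_1a_2}{\bf 1}$, the Fierz identity gives
\begin{equation}
C_FO_1|12\rangle=-\tfrac14|\delta\rangle,\quad
C_FO_2|12\rangle=\tfrac32|12\rangle,\quad
C_FO_3|12\rangle=\tfrac14|\delta\rangle-\tfrac16|12\rangle,
\end{equation}
and the same with $1\leftrightarrow2$. The scalar products are
$\langle12|12\rangle=16/3$, $\langle12|21\rangle=-2/3$,
$\langle\delta|12\rangle=4$ and $\langle\delta|\delta\rangle=24$.
Therefore
\begin{align}
\langle C|C\rangle&=6(\xi^2+\xb^2)-\tfrac23(\xi+\xb)^2=\tfrac43(4-9w),
\nonumber\\
C_F^2\langle C|O_1O_2|C\rangle&=-\tfrac32(\xi^2+\xb^2),\qquad
C_F^2\langle C|O_1O_3|C\rangle=\tfrac16\left[(\xi+\xb)^2-9\xi^2\right],
\label{color}
\end{align}
and $C_F^2\langle C|O_3|C\rangle=\frac4{27}(1+18w)$. Because
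$\sum O_i=1$, Eq.~(\ref{K}) can be written as
$K=1-\langle O_3\rangle e-\sum_{i<j}\langle O_iO_j\rangle d_{ij}$. Thus
\begin{align}
K_{gg}&=1+\frac{27\,Q}{64(4-9w)},\nonumber\\
Q&=\frac32(1-2w)D+\frac{9\xi^2-1}{6}d_{13}+\frac{9\xb^2-1}{6}d_{23}
-\frac4{27}(1+18w)e .
\label{Kgg}
\end{align}

Three limits are simple. At threshold $j_3=0$ and $K_{gg}=5265/3584$. For
$w\to0$ the $b$ quark moves along one beam and $K_{gg}=1+9D/64$. For
$p_T\gg M$ the three velocities $\bm\beta_i$ coincide and $K\to1$. The
last limit checks the normalization. The fragmentation probabilities of
Ref.~\cite{bcy} tend, for $r\to0$, to
$2\alpha_s^2|R(0)|^2/(27\pi m_c^3)$ times $8/15$ for $B_c$ and $24/15$ for
$B_c^*$. These equal $P_0/4$ and $3P_0/4$.

\subsection{Uncertainties from the PDFs and the Hard Scales}

At fixed $p_T$, the PDFs and the scales of the hard process only decide
how $K_{gg}$ is averaged over $\xi$. We now prove that for all $\tau$ and
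$\xi$
\begin{equation}
1+\frac18D(\tau)\ \le\ K_{gg}(\tau,\xi)\ \le\ 1+\frac{261}{1120}D(\tau).
\label{bound}
\end{equation}
In the proof we write $z=1-2\kappa$, so that $\beta^2=4z/(1+z)^2$.

{\it Lower bound.} We first bound $e$. Expansion of Eq.~(\ref{e}) gives
\begin{equation}
1-e=\sum_{n\ge1}h_n\beta^{2n},\qquad
h_n=\frac{15(2n+11)}{4(2n+1)(2n+3)(2n+5)} .
\end{equation}
Also $z=\sum_{n\ge1}c_n\beta^{2n}$, where $4^nc_n$ are the Catalan
numbers. Both series equal 1 at $\beta=1$, and
\begin{equation}
\frac{h_{n+1}/c_{n+1}}{h_n/c_n}=\frac{(2n+13)(2n+4)}{(2n+11)(2n+7)}<1 .
\end{equation}
So $h_n-c_n$ changes sign once, from positive to negative, after some
$n_0$. Then
$\sum(h_n-c_n)\beta^{2n}\ge\beta^{2n_0}\sum(h_n-c_n)=0$, and hence
\begin{equation}
e\le1-z=4w\tau\le\tfrac{32}{25}\,wD .
\end{equation}

Next, for real $a,b$ with $a+b>0$,
\begin{equation}
a\,d_{13}+b\,d_{23}=\frac{ab\,D+\|aj_1+bj_2-(a+b)j_3\|^2}{a+b}
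\ge\frac{ab}{a+b}D .
\label{hilbert}
\end{equation}
The coefficients in Eq.~(\ref{Kgg}) have $a+b=(7-18w)/6>0$ and
$ab=(81w^2+18w-8)/36$. Therefore
\begin{equation}
\frac QD\ge\frac{55-270w+405w^2}{6(7-18w)}-\frac{128}{675}\,w(1+18w).
\end{equation}
We need the right side to be at least $\frac8{27}(4-9w)$. For
$0\le w\le\frac14$ the difference, multiplied by $6(7-18w)$, is
\begin{equation}
\frac{47}{9}-\frac{8542}{225}w-\frac{147}{25}w^2+\frac{9216}{25}w^3
\ge5.2-39.5\,w+368\,w^3 .
\end{equation}
The last cubic has its minimum at $w^2=39.5/1104$, where it exceeds $0.2$.
This proves the lower bound.

{\it Upper bound.} Let $\Sigma=\xi^2d_{13}+\xb^2d_{23}$. In this
combination $\ln(\xi/\xb)$ cancels, because
$\xi^2Y(\xi)+\xb^2Y(\xb)=w\kappa\Lambda$. With $\xi^2+\xb^2=1-2w$ and
$\xi^3+\xb^3=1-3w$, the denominator $1-\tau$ in Eq.~(\ref{d13}) cancels as
well. The result is
\begin{equation}
\Sigma=w\,m-\frac23e,\qquad
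m=\frac{15}{16}\left[4\kappa\Lambda-\frac43\kappa(1-3\kappa)\Pi
+(1-\beta^2)G_1(\beta)\right],
\label{Sigma}
\end{equation}
where
\begin{equation}
\Lambda=\sum_{n\ge0}\frac{2z^n}{2n+1},\qquad
\Pi\equiv\frac{G_0(\beta)}{4(1-\kappa)^2}
=\sum_{n\ge0}\left(\frac1{2n+1}+\frac1{2n+3}\right)z^n .
\end{equation}
Since $e\ge0$ and $4w\le1$, we have $\Sigma\le4w(m/4-2e/3)$. Insert
Eq.~(\ref{e}) and drop the $G_1$ term, whose coefficient is negative:
\begin{equation}
\frac{\Sigma}{4w}\le(1-z)\left[\frac{15}{32}\Lambda
-\frac5{64}(3-z)\Pi\right]=(1-z)\sum_{n\ge0}A_nz^n .
\end{equation}
Here $A_0=5/8$, and for $n\ge1$
\begin{equation}
A_n=\frac5{64}\left[\frac{10}{2n+1}+\frac1{2n-1}-\frac3{2n+3}\right].
\end{equation}
One finds $A_0=D_0/5$ and $A_1=7/24=D_1/5$. For $n\ge2$,
\begin{equation}
A_n\le\frac{25}{32(2n+1)}\le\frac1{2(n+1)}\le\frac{D_n}5 .
\end{equation}
By Eq.~(\ref{D}) and $1-z\le\tau$, it follows that
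$\Sigma\le\frac45wD(1-z)\le\frac45wD(\tau)$. Eq.~(\ref{hilbert}) with
$a=b=1$ gives $d_{13}+d_{23}\ge D/2$. Dropping the last term of $Q$, we
obtain
\begin{equation}
K_{gg}-1\le\frac{27}{64}\,\frac{17/12-9w/5}{4-9w}\,D .
\end{equation}
The coefficient increases with $w$ and equals $261/1120$ at $w=1/4$. This
completes the proof.

\begin{table}
\caption{The color factor at the two ends of the range of $w$, and the
bounds (\ref{bound}) rounded outward. The entries follow by substitution
in the closed formulas; at $w=1/4$, $d_{13}=d_{23}=2\Sigma$.}
\begin{tabular}{|c||c||c|c|c|c|}
\hline\hline
~$p_T/M$~ & $D$ & ~lower bound~ & ~$K_{gg}(w=0)$~ & ~$K_{gg}(w=1/4)$~ &
~upper bound~\\ \hline
0 & ~3.125~ & 1.39 & 1.44 & 1.47 & 1.73\\
1 & 2.116 & 1.26 & 1.30 & 1.41 & 1.50\\
3 & 0.743 & 1.09 & 1.10 & 1.16 & 1.18\\
$\infty$ & 0 & 1 & 1 & 1 & 1\\
\hline\hline
\end{tabular}
\label{tab}
\end{table}

For a non-negative gluon distribution, the weight multiplying $K_{gg}$ in
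Eq.~(\ref{main}) is non-negative. The ratio of $B_c+B_c^*$ production to
$\bar b$ production at the same velocity, divided by $P_0$, therefore
obeys Eq.~(\ref{bound}) too. This holds for any factorization and
renormalization scales of the hard process, fixed or dynamical, provided
the same ones are used in both cross sections. The relative half width of
the interval is largest at $p_T=0$, where it is $10.8\%$.
TABLE~\ref{tab} suggests that the actual spread is smaller.

\subsection{The Running Coupling and the Logarithm at Order $\alpha_s^5$}

The two couplings in $P_0$ do not cancel in this ratio. We set their scale
by the prescription of Brodsky, Lepage and Mackenzie \cite{blm}. The soft
factorization of the amplitude persists at one loop \cite{cc}. A loop of
the $n_l$ light quarks can enter the eikonal current at this order only as
a self-energy of the gluon $l$. In the $\overline{\rm MS}$ scheme it
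multiplies the integrand of Eq.~(\ref{F}) by
\begin{equation}
1+\frac{n_l\alpha_s}{3\pi}\left(\ln\frac{l^2}{\mu^2}-\frac53\right).
\end{equation}
The integrated correction vanishes at the scale $\mu_*$ defined by
$\ln\mu_*^2=\overline{\ln l^2}-5/3$, where the bar denotes the average
with the integrand of $K$.

To evaluate the average, insert $(1-u^2)^\eta$ in Eq.~(\ref{F}). For
parallel and antiparallel unit velocities this gives, respectively,
\begin{equation}
F_\pm(\eta)=\pm\frac{15}{32}\int_{-1}^1dx\,(1+x)(1\pm x)(1-x^2)^\eta
\left[\frac1{1+\eta}-\frac{x^2}{2+\eta}\right].
\end{equation}
These are beta-function integrals, with $F_+(0)=1$ and $F_-(0)=-9/16$. The
averages of $\ln(l^2/m_c^2)$ are $\ln4-F'_\pm(0)/F_\pm(0)$, which equal
$751/240$ and $241/90$. At large $p_T$ only $F_+$ occurs, so
\begin{equation}
\mu_*=m_c\exp(117/160)=2.08\,m_c .
\end{equation}
At $p_T=0$, $K_{gg}$ is proportional to $7F_+-2F_-$ at threshold and to
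$41F_+-9F_-$ for $w\to0$. These give $\mu_*=2.01\,m_c$ and $2.03\,m_c$. In
all three limits the scale is close to the value $2m_c$ customary in the
fragmentation approach \cite{bcy}. It is well below the central scales
given to all four couplings in Refs.~\cite{cw,li}.

With $\alpha_s(\mu_*)$ in $P_0$, one source of $\ln r$ remains at order
$\alpha_s^5$. A gluon whose energy $\omega$ in the meson frame satisfies
$m_c\ll\omega\ll m_b$ is soft for the $b\bar b$ process, but it is a
further color source for the charm pair. Its real and virtual effects do
not cancel. This is a non-global logarithm in the sense of Ref.~\cite{ds},
and the usual strong ordering in energy determines its coefficient. Softer
gluons decouple from the singlet meson and cancel in the inclusive sum.
Emissions collinear to a beam leave the total charge along that beam
unchanged and are absorbed in the PDFs.

Call the gluon 5. Its emission operator is
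${\cal J}=\sum_{i\le3}T_ia_i$, with
$a_i=\bm\epsilon\cdot\bm\beta_i/(1-\bm\beta_5\cdot\bm\beta_i)$. Put
${\cal A}=\sum_{i\le3}O_ij_i$ and ${\cal A}'={\cal A}+O_5j_5$, and let the
scalar product include the color sum. The gluon phase space is
$(\alpha_s/\pi)(d\omega/\omega)(d\Omega/4\pi)$, so $K$ is replaced by
$K+(\alpha_s/\pi)K^{(1)}\ln(m_b/m_c)$, where
\begin{equation}
K^{(1)}=\frac1{\langle C|C\rangle}\int\frac{d\Omega}{4\pi}\sum_{\bm\epsilon}
\left[\|{\cal A}'{\cal J}C\|^2
-{\rm Re}\,({\cal A}C,\ {\cal A}{\cal J}^\dagger{\cal J}C)\right].
\label{K1}
\end{equation}
The absorptive part of the virtual correction does not contribute, because
$C$ and the color matrices are real in the basis used above.

For $w\to0$ the angular integral can be reduced further. Gluon 1 and the
$b$ quark then act as one lightlike triplet. The state after emission has
the color structure of $|C\rangle$, with gluon 5 in place of gluon 1,
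$\xi\to a_1-a_2$ and $\xb\to a_2$. With
$t_i=(1-\bm\beta_5\cdot\bm\beta_i)/2$, the polarization sums are
$\sum a_i^2=1/t_i-1$ and $\sum(a_1-a_2)^2=\tau/(t_1t_2)$.
Eq.~(\ref{color}) then gives
\begin{align}
K^{(1)}=\frac9{64}\int\frac{d\Omega}{4\pi}\Big\{&
\frac{3\tau}{2t_1t_2}\left[D(t_1)+D(t_2)-D(\tau)\right]\nonumber\\
&+\frac{3(1-t_2)}{2t_2}D(t_2)-\frac{1-t_1}{6t_1}D(t_1)\Big\}.
\end{align}
From Eq.~(\ref{D}), $\int_0^1dt\,(1-t)D(t)/t=\frac54(4-\pi^2/6)$. The
azimuthal average of $1/t_2$ about $\bm\beta_1$ is $1/|t_1-\tau|$, and the
angular average of $(t_1+t_2-\tau)/(t_1t_2)$ is $-2\ln\tau$. Hence
\begin{equation}
K^{(1)}\big|_{w=0}=\frac{15}{64}\Big(4-\frac{\pi^2}6\Big)
+\frac{27}{64}\left[\tau\int_0^1dt\,
\frac{D(t)/t-D(\tau)/\tau}{|t-\tau|}-D(\tau)\ln\tau\right].
\end{equation}
The bracket vanishes at large $p_T$ and equals $45/16$ at $p_T=0$, so
$K^{(1)}=0.55$ and $1.74$ in these limits. For $\alpha_s=0.25$ and
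$m_b/m_c=4.9/1.5$, the corrections to $K$ are $5\%$ and $11\%$.

These terms can be added to an LO calculation made with exact masses at a
hard scale $\mu$:
\begin{equation}
d\sigma=d\sigma_{\rm LO}(\mu)\,\frac{\alpha_s^2(\mu_*)}{\alpha_s^2(\mu)}
\left[1+\frac{\alpha_s}{\pi}\frac{K^{(1)}}K\ln\frac{m_b}{m_c}\right].
\label{matched}
\end{equation}
This expression keeps the full mass dependence at order $\alpha_s^4$ and
contains the leading-power $\ln(m_b/m_c)$ term at order $\alpha_s^5$.

\subsection{Comparison with Quark-Antiquark Annihilation}

Let parton 1 be the quark. The Born color state is the $s$-channel octet
$|8\rangle$; let $|0\rangle$ be the singlet, both normalized. The Fierz
identity gives
\begin{equation}
C_FO_1|8\rangle=\tfrac13|8\rangle-\tfrac{\sqrt2}3|0\rangle,\quad
C_FO_2|8\rangle=\tfrac76|8\rangle+\tfrac{\sqrt2}3|0\rangle,\quad
C_FO_3|8\rangle=-\tfrac16|8\rangle .
\end{equation}
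Eq.~(\ref{K}) becomes
\begin{equation}
K_{q\bar q}=\left\|\tfrac14j_1+\tfrac78j_2-\tfrac18j_3\right\|^2+\frac D8
=1+\frac e8-\frac{3D}{32}+\frac{d_{13}}{32}+\frac{7d_{23}}{64}.
\end{equation}
Unlike $K_{gg}$ and the Born cross section, this is not symmetric in $\xi$
and $\xb$:
\begin{equation}
K_{q\bar q}(\tau,\xi)-K_{q\bar q}(\tau,\xb)=\tfrac5{64}(d_{23}-d_{13}).
\end{equation}
This is the leading-power form of the rapidity asymmetry which
Ref.~\cite{cw} noticed numerically. For $\xi\to1$ it tends to $5D/64>0$,
so in that limit the $c\bar b$ meson favors the direction of the incoming
antiquark. The asymmetry disappears at large $p_T$.

\section{Kinematic Cuts and Comparison of Colliders}

Since Eq.~(\ref{bound}) holds point by point, it survives any cuts on
$p_T$ and rapidity. For gluon-gluon fusion, at LO and leading power,
\begin{equation}
1+\frac18\langle D\rangle\le
\frac{\sigma_{\rm cut}(B_c)+\sigma_{\rm cut}(B_c^*)}
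{P_0\,\sigma_{\rm cut}(\bar b)}\le1+\frac{261}{1120}\langle D\rangle .
\end{equation}
Here the same cuts are put on the velocities of the meson and the
$\bar b$, and $\langle D\rangle$ is the average over the accepted $\bar b$
quarks.

Next compare two colliders, or two rapidities, at equal $p_T$. The ratio
of the $B_c$ cross sections differs from that of the $\bar b$ cross
sections by at most the factor $(1+261D/1120)/(1+D/8)$. This factor is
below $1.25$ at $p_T=0$ and below $1.08$ at $p_T=3M$. The statement does
not involve $R(0)$, $\alpha_s$ or the PDFs. The growth from TEVATRON to
LHC found in Ref.~\cite{cw} is thus, at leading power, essentially that of
open bottom production, which is known at next-to-next-to-leading order
\cite{nnlo}.

The physical value $r\simeq0.3$ is not very small, and published results
indicate the size of the power corrections. Eq.~(\ref{main}) predicts
$\sigma(B_c^*)/\sigma(B_c)\to3$, and a constant $m_c^3\sigma$ at fixed
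$R(0)$. For $m_c=1.7$, $1.5$ and $1.3$ GeV, Table VII of Ref.~\cite{li}
gives the spin ratios $2.40$, $2.50$ and $2.64$. For the sum of the two
$1S$ states it gives $m_c^3\sigma=598$, $622$ and $650$ nb\,GeV$^3$, while
$\sigma$ itself changes by a factor $2.4$. Both trends are consistent with
our limit. A straight-line extrapolation of $m_c^3\sigma$ to $m_c=0$
suggests power corrections of about $30\%$ in the total rate. This is only
an estimate, and the corrections can be larger on the steep part of the
$p_T$ spectrum.

LHCb \cite{lhcb} finds a $B_c$ fraction which decreases with $p_T$, shows
no dependence on pseudorapidity, and changes by a factor
$1.02\pm0.02\pm0.04$ between 7 and 13 TeV. This is the pattern of
Eq.~(\ref{bound}). For orientation, take $\alpha_s(\mu_*)=0.25$,
$m_c=1.5$ GeV, and $|R(0)|^2=1.54$ and $0.982$ GeV$^3$ for the $1S$ and
$2S$ levels \cite{li}. The summed fraction at $p_T=M$ is then
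$(3.0\mbox{--}3.5)\times10^{-3}$, while the measured average is
$(2.6\pm0.6)\times10^{-3}$. This is not a precision test, because the data
include $P$-wave feed-down and compare hadrons at equal momentum rather
than equal velocity.

\section{Summary}

At leading power in $m_c/m_b$, the complete $\alpha_s^4$ production of
$B_c$ and $B_c^*$ reduces to $b\bar b$ production times an elementary
function, at every transverse momentum and in both partonic channels. For
gluon-gluon fusion, Eq.~(\ref{bound}) replaces the scans over PDFs, hard
scales and collider energies. It confines the ratio of $B_c$ to $\bar b$
production to within $\pm11\%$ for all such choices at once. It also shows
that at $p_T=0$ this ratio exceeds the fragmentation probability by at
least $39\%$. Beyond LO, we have derived the light-flavor term of the soft
factor and the coefficient of $\alpha_s^5\ln(m_b/m_c)$, and
Eq.~(\ref{matched}) adds both to the existing exact-mass calculation.

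The $\pm11\%$ is not a total theoretical error. The normalization still
depends on $|R(0)|^2/m_c^3$, and the choice of $\mu_*$ does not determine
the remaining non-logarithmic NLO terms. Those terms, the power
corrections to the bound and the relativistic corrections have still to be
calculated.

\end{document}
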